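\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\coker}{coker}

\title{Height one specializations of Selmer groups via cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Palvannan proved control theorems linking the Rankin--Selberg Selmer groups of
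two Hida families in three, two and one variables, and showed that the main
conjecture descends along both specializations. We give a short proof of all
four theorems. It rests on the dual of a module of $1$-cocycles, which commutes
exactly with specialization and has $n+4$ generators and $n$ relations. The
control theorems then follow from two Tor sequences, and the descent of the main
conjecture from a quotient of two determinants. Arithmetic duality is used only
for the residual representation.
\end{abstract}

\maketitle

A $p$-adic $L$-function is specialized by applying a ring homomorphism to it.
The divisor of a Selmer group is harder to specialize, for two reasons: Selmer
groups do not commute with base change, and a module with zero divisor can have
a specialization with non-zero divisor. Palvannan \cite{Pal19} dealt with both
problems for the Rankin--Selberg product of two Hida families, whose coefficient
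rings need not be regular. His proof uses general control and specialization
results from \cite{Pal16}. To apply them he needs Greenberg's theorems on the
vanishing of $H^2$, the surjectivity of global-to-local maps and the absence of
pseudo-null submodules \cite{Gr06,Gr10,Gr16}. He also needs the \'etaleness of
the Hecke algebra at classical points, the regularity of certain height two
localizations, and the Auslander--Buchsbaum formula.

The other established approach to such questions is through Selmer complexes
\cite{Nek,FK}; see \cite{FS} for specialization over normal domains, and
\cite[\S 11]{KLZ} and \cite{BG} for Rankin--Selberg products. There one proves
that a complex over the deformation ring is perfect and compatible with derived
base change, controls its amplitude by duality, takes its determinant, and
compares its cohomology with the classical Selmer group.

The proof given here uses neither body of results. We place the dual Selmer
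group $X$ and the dual $\cH$ of the global invariants in an exact sequence
\[
0\longrightarrow X\longrightarrow \coker\bigl(R^n\to R^{n+4}\bigr)
\longrightarrow R^4\oplus E\longrightarrow \cH\longrightarrow 0,
\]
where $E$ is an explicit cyclic module and the middle arrow commutes with
specialization. This takes only the left exactness of cocycles and one dimension
count over the residue field. The theorems then follow by linear algebra and two
short computations of invariants. The origins of the ideas involved are listed
in Remark~\ref{credit}.

Our setting is that of \cite{Pal19}. Fix a prime $p\geq5$ and two ordinary
cuspidal Hida families $F=\sum a_nq^n$ and $G=\sum b_nq^n$. Their coefficient
rings $R_F$ and $R_G$ are the normalizations of the corresponding components of
the primitive Hecke algebras. We suppose that $\Z_p$ has the same integral
closure $O$ in both, so that they are finite extensions of the weight algebras
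$O[[x_F]]$ and $O[[x_G]]$. Two hypotheses are in force throughout.
\begin{description}
\item[IRR] Both residual representations are absolutely irreducible.
\item[$p$-DIS-IN] Neither residual representation has scalar semisimplification
on the inertia group $I_p$.
\end{description}
Choose a finite set $\Sigma$ of places that includes $p$, $\infty$, the primes
dividing the two levels, and at least one finite prime $\ell_0\neq p$. Write
$G_\Sigma$ for the Galois group of the largest extension of $\Q$ unramified
outside $\Sigma$, and $G_\ell$ for the absolute Galois group of $\Q_\ell$. The
group $G_\Sigma$ acts on free modules $L_F$ and $L_G$ of rank two over $R_F$ and
$R_G$, through the representations $\rho_F$ and $\rho_G$ of the two families.

Let $\Gamma$ be the Galois group of the cyclotomic $\Z_p$-extension of $\Q$, with
tautological character $\kappa:G_\Sigma\to\Z_p[[\Gamma]]^\times$. Let $f$ be the
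specialization of $F$ at a classical height one prime $P$ of weight at least two,
and let $O_f$ be the normalization of $R_F/P$. The coefficient rings are
\[
R_3=R_2[[\Gamma]]\ \xrightarrow{\ \pi_{3,2}\ }\
R_2=R_F\mathbin{\widehat\otimes}_O R_G\ \xrightarrow{\ \pi_{2,1}\ }\
R_1=O_f\otimes_O R_G,
\]
where $\pi_{3,2}$ is the augmentation and $\pi_{2,1}$ comes from $R_F\to O_f$.
As in \cite{Pal19}, where divisors are defined only over integrally closed
domains, it is part of the setting that these complete Noetherian local rings
are such domains. Put
\[
L_3=\Hom_{R_2}\bigl(L_F\otimes_{R_F}R_2,\ L_G\otimes_{R_G}R_2\bigr)
\otimes_{R_2}R_3(\kappa^{-1}),\qquad L_i=L_3\otimes_{R_3}R_i .
\]
With ${}^\vee$ denoting the Pontryagin dual, let $D_i=L_i\otimes_{R_i}R_i^\vee$.
Its non-primitive Selmer group $\Sel_i$ is recalled in Section~\ref{selmer}. We
abbreviate
\[
X_i=\Sel_i^\vee,\qquad \cH_i=H^0(G_\Sigma,D_i)^\vee,\qquad
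e=1-\frac{a_p}{b_p}\in R_2 .
\]
The divisor of a finitely generated torsion $R_i$-module $M$ is
$\Div M=\sum_\q \operatorname{length}(M_\q)\,\q$, where $\q$ runs over the height
one primes. Let $\theta_i$, in the fraction field of $R_i$, be Hida's
non-primitive $p$-adic $L$-function in $i$ variables, normalized as in
\cite{Pal19}. The main conjecture, in the form used there following \cite{Gr94},
is the equality
\begin{equation}\tag{MC$_i$}
\Div\theta_i=\Div X_i-\Div\cH_i .
\end{equation}

\subsection*{From three variables to two}

We extend $\pi_{3,2}$ and $\pi_{2,1}$ to the localizations at their kernels. The
analytic input is the following formula; see \cite[\S10.5, Theorem 1]{Hi93} and
\cite[Theorem 5.1d$'$]{Hi88}.

\begin{Theorem}[Hida]\label{an32}
$\pi_{3,2}(\theta_3)=e\,\theta_2$.
\end{Theorem}

These are the first two of Palvannan's theorems.

\begin{Theorem}\label{control32}
Assume that $X_2$ is torsion. Then, as divisors of $R_2$,
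\[
\Div\bigl(X_3\otimes_{R_3}R_2\bigr)+\Div\bigl(\cH_3[\ker\pi_{3,2}]\bigr)
=\Div X_2+\Div e .
\]
\end{Theorem}

\begin{Theorem}\label{spec32}
Assume that $X_2$ is torsion. Then $(\mathrm{MC}_3)$ implies $(\mathrm{MC}_2)$.
\end{Theorem}

\subsection*{From two variables to one}

At this step no extra factor appears on the analytic side \cite[\S7.4]{Hi93}.

\begin{Theorem}[Hida]\label{an21}
$\pi_{2,1}(\theta_2)=\theta_1$.
\end{Theorem}

The remaining two theorems of \cite{Pal19} read as follows.

\begin{Theorem}\label{control21}
Assume that $X_1$ is torsion. Then, as divisors of $R_1$,
\[
\Div\bigl(X_2\otimes_{R_2}R_1\bigr)+\Div\Tor_1^{R_2}(\cH_2,R_1)=\Div X_1 .
\]
\end{Theorem}

\begin{Theorem}\label{spec21}
Assume that $X_1$ is torsion. Then $(\mathrm{MC}_2)$ implies $(\mathrm{MC}_1)$.
\end{Theorem}

\begin{Remark}
In \cite{Pal19} all three modules $X_i$ are assumed to be torsion. Each theorem
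above assumes this only for the specialized module; the proof shows that the
other modules in the statement are then torsion. The proofs of
Theorems~\ref{spec32} and~\ref{spec21} do not use the control theorems.
\end{Remark}

\begin{Remark}\label{credit}
Our cocycles are the $1$-cocycles of Nekov\'a\v{r}'s mapping cone \cite{Nek}, and
our quotient of determinants is an elementary substitute for the determinant of
a Selmer complex, whose compatibility with base change is well known
\cite{FK,FS}. Counting generators and relations by residual $H^1$ and $H^2$ is
familiar from deformation theory \cite{Maz}. The dual of the cocycle module is an
analogue of the Alexander module of a knot, and the quotient of determinants is
formed as in Wada's twisted Alexander polynomial \cite{Wad}; compare \cite{KMTT}.
The use of the auxiliary prime $\ell_0$ is standard, see \cite{Gr10}.
Lemmas~\ref{global-inv} and~\ref{local-inv} follow calculations in \cite{Pal19}
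and are proved in full below.
\end{Remark}

\section{Selmer groups}\label{selmer}

We use four standard properties of Hida families; for the first three see
\cite{Hi86,Wil}.
\begin{enumerate}
\item[(F1)] The representations $\rho_F$ and $\rho_G$ are odd.
\item[(F2)] There are $G_p$-stable direct summands $\Fil^+L_F\subset L_F$ and
$\Fil^+L_G\subset L_G$ of rank one. On the quotients, $G_p$ acts by unramified
characters $\epsilon_F$ and $\epsilon_G$, which send $\Frob_p$ to the units $a_p$
and $b_p$.
\item[(F3)] The character $\det\rho_G$ takes a value in $(1+x_G)\,O^\times$.
\item[(F4)] The element $b_p$ does not lie in $O$.
\end{enumerate}
For (F4), take in each weight $k\geq2$ a specialization of $G$ whose nebentypus
is ramified at $p$. Its $p$-th coefficient has complex absolute value
$p^{(k-1)/2}$ \cite[Theorem 4.6.17]{Miy}, and so depends on $k$.

Define a $G_p$-equivariant quotient of $L_3$, free of rank two, by
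\[
L_3^-=\Hom_{R_2}\bigl(L_F\otimes_{R_F}R_2,\ (L_G/\Fil^+L_G)\otimes_{R_G}R_2\bigr)
\otimes_{R_2}R_3(\kappa^{-1}).
\]
Put $D_i^-=L_3^-\otimes_{R_3}R_i^\vee$. The Selmer groups are
\[
\Sel_i=\ker\bigl(H^1(G_\Sigma,D_i)\longrightarrow H^1(I_p,D_i^-)\bigr).
\]

Fix a topological generator $\gamma$ of $\Gamma$ and put $t=\gamma-1$, so that
$\ker\pi_{3,2}=tR_3$. For $r\in R_3$ we write $r_i$ for its image in $R_i$. We
have
\begin{equation}\label{e-nonzero}
e_i\neq0\qquad(i=1,2,3).
\end{equation}
Indeed, if $e_1=0$, then the element $b_p$ of $R_G\subset R_1$ lies in $O_f$. It
is then integral over $\Z_p$, hence in $O$, contrary to (F4). Thus
\[
E_i=R_i/(t_i,e_i)
\]
is a torsion $R_i$-module. A prime of $R_3$ containing $t$ and $e$ strictly
contains the prime $tR_3$, while $t_1=t_2=0$. Therefore
\begin{equation}\label{divE}
\Div E_3=0,\qquad \Div E_2=\Div e_2,\qquad \Div E_1=\Div e_1 .
\end{equation}

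All four theorems will be read off from the next proposition. It is proved in
Section~\ref{towards}, which does not depend on Sections~\ref{proof32}
and~\ref{proof21}.

\begin{proposition}\label{formulas}
Let $j\in\{1,2\}$ and assume that $X_j$ is torsion.
\begin{enumerate}
\item[(a)] There are $\alpha,\beta\in R_3$ with $\alpha_j\beta_j\neq0$ such that,
for every $i\geq j$, the modules $X_i$ and $\cH_i$ are torsion and
\[
\Div X_i-\Div\cH_i=\Div(\alpha_i/\beta_i)-\Div E_i .
\]
\item[(b)] Write $T_m(M)=\Tor_m^{R_{j+1}}(M,R_j)$. Suppose that $T_2(\cH_{j+1})$
vanishes at every height one prime of $R_j$. Then
\[
\Div\bigl(X_{j+1}\otimes_{R_{j+1}}R_j\bigr)+\Div T_1(\cH_{j+1})
=\Div X_j+\Div T_1(E_{j+1}),
\]
all four modules being torsion over $R_j$.
\end{enumerate}
\end{proposition}

\section{Proofs of Theorems \ref{control32} and \ref{spec32}}\label{proof32}

Here we apply Proposition~\ref{formulas} with $j=2$.

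\begin{proof}[Proof of Theorem~\ref{control32}]
The resolution $0\to R_3\xrightarrow{t}R_3\to R_2\to0$ gives $T_2(M)=0$ and
$T_1(M)=M[t]$ for every $R_3$-module $M$. In particular
$T_1(\cH_3)=\cH_3[\ker\pi_{3,2}]$ and $T_1(E_3)=R_2/eR_2$. The theorem is now
part (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{spec32}]
By part (a) and \eqref{divE}, the conjecture $(\mathrm{MC}_3)$ says that
$\theta_3$ and $\alpha/\beta$ have the same divisor. Since $R_3$ is integrally
closed, this means that $\theta_3=u\alpha/\beta$ for a unit $u$ of $R_3$. As
$\beta_2\neq0$, we may apply $\pi_{3,2}$, and Theorem~\ref{an32} gives
$\theta_2=u_2\alpha_2/(e_2\beta_2)$. By part (a) and \eqref{divE} again, this
yields $(\mathrm{MC}_2)$.
\end{proof}

\section{Proofs of Theorems \ref{control21} and \ref{spec21}}\label{proof21}

Now we apply Proposition~\ref{formulas} with $j=1$.

\begin{proof}[Proof of Theorem~\ref{control21}]
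By \eqref{e-nonzero} we have $T_1(E_2)=R_1[e_1]=0$. In view of part (b), it
remains to check that $T_2(\cH_2)_\q=0$ for each height one prime $\q$ of $R_1$.

If $p\in\q$, then $\cH_2$ itself vanishes at $\pi_{2,1}^{-1}(\q)$, by
Lemma~\ref{global-inv}.

For the other primes we invert $p$. The ring $(R_F)_P$ is a discrete valuation
ring with residue field $O_f[1/p]$; let $\varpi$ be a uniformizer. The ring
$R'=R_2\otimes_{R_F}(R_F)_P$ is a localization of the domain $R_2$. Since
$R_1=R_2\otimes_{R_F}O_f$, the sequence
\[
0\longrightarrow R'\xrightarrow{\ \varpi\ }R'\longrightarrow R_1[1/p]
\longrightarrow0
\]
is a flat resolution over $R_2$. Hence $T_2(\cH_2)[1/p]=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{spec21}]
By part (a) and \eqref{divE}, the conjecture $(\mathrm{MC}_2)$ says that
$\theta_2=u\alpha_2/(e_2\beta_2)$ for a unit $u$ of $R_2$. As $e_1\beta_1\neq0$,
we may apply $\pi_{2,1}$, and Theorem~\ref{an21} gives
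$\theta_1=\pi_{2,1}(u)\,\alpha_1/(e_1\beta_1)$. Taking divisors yields
$(\mathrm{MC}_1)$.
\end{proof}

\section{Towards the control and specialization formulas}\label{towards}

In this section $R=R_3$, with maximal ideal $\m$ and finite residue field $\F$.
For a finitely generated $R$-module $M$, consider the discrete Galois modules
\[
D_M=L_3\otimes_RM^\vee,\qquad D_M^-=L_3^-\otimes_RM^\vee .
\]
Each $R_i$ is a finitely generated $R$-module, and $M=R_i$ gives back $D_i$ and
$D_i^-$. If $c$ is a continuous cochain of $G_\Sigma$ with values in $D_M$, let
$c^-$ be its restriction to $G_p$ followed by the projection to $D_M^-$. Define a
complex $C(M)$ by
\[
C^m(M)=C^m(G_\Sigma,D_M)\oplus C^{m-1}(G_p,D_M^-),\qquad
d(c,x)=(dc,\ c^--dx).
\]
The contravariant functors $C^m$ are exact, because $L_3$ and $L_3^-$ are free
and continuous cochains are exact on discrete modules. The module of
$1$-cocycles of $C(M)$ is
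\[
Z(M)=\bigl\{(c,x)\in Z^1(G_\Sigma,D_M)\oplus D_M^-\ :\
c^-(g)=(g-1)x\text{ for all }g\in G_p\bigr\}.
\]

\begin{proposition}\label{presentation}
The module $Y=Z(R)^\vee$ is the cokernel of a matrix $A:R^n\to R^{n+4}$, for some
$n\geq0$. Moreover there is a homomorphism $\varphi:Y\to R^4\oplus E_3$ whose
base change to $R_i$ fits, for $i=1,2,3$, into an exact sequence
\begin{equation}\label{four-term}
0\longrightarrow X_i\longrightarrow Y_i\xrightarrow{\ \varphi_i\ }
R_i^4\oplus E_i\longrightarrow\cH_i\longrightarrow0,
\qquad Y_i=Y\otimes_RR_i .
\end{equation}
\end{proposition}

\begin{proof}
\emph{The exact sequence.} Directly from the definition of $Z(M)$, the sequence
\begin{equation}\label{discrete}
0\to H^0(G_\Sigma,D_M)\to D_M\oplus H^0(G_p,D_M^-)\to Z(M)\to
H^1(G_\Sigma,D_M)\to H^1(G_p,D_M^-)
\end{equation}
is exact, where the maps are $v\mapsto(v,v^-)$, then
$(v,y)\mapsto(dv,v^--y)$, then $(c,x)\mapsto[c]$, and finally $[c]\mapsto[c^-]$.
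By Lemma~\ref{local-inv}, the kernel of the last map for $M=R_i$ is $\Sel_i$,
and $H^0(G_p,D_R^-)^\vee\cong E_3$. Also $D_R^\vee\cong R^4$. Let $\varphi$ be
the dual of the map $(v,y)\mapsto(dv,v^--y)$ for $M=R$.

Let $\Phi(M)$ stand for the dual of either $Z(M)$ or $D_M\oplus H^0(G_p,D_M^-)$.
Taking cocycles and taking invariants are left exact operations, so $\Phi$ is a
covariant, $R$-linear, right exact functor. The natural map
\begin{equation}\label{base-change}
\Phi(R)\otimes_RM\longrightarrow\Phi(M)
\end{equation}
is bijective for $M$ free of finite rank, and hence, by a finite presentation,
for every finitely generated $M$. For $M=R_i$ it is $R_i$-linear, by naturality
in $M$. Dualizing \eqref{discrete} for $M=R_i$ therefore gives
\eqref{four-term}.

\emph{Generators.} Put $h^m=\dim_\F H^m(C(\F))$ and $n=h^2$.
Lemma~\ref{euler} shows that $h^1-h^0=n$. Since $C^0(\F)$ has dimension four,
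\eqref{base-change} gives
\[
\dim_\F Y/\m Y=\dim_\F Z(\F)=h^1+(4-h^0)=n+4 .
\]
By Nakayama's lemma for compact modules, there is a surjection $R^{n+4}\to Y$
that is bijective modulo $\m$. Call its kernel $N$.

\emph{Relations.} We have
$N/\m N\cong\Tor_1^R(Y,\F)\cong\ker(Y\otimes_R\m\to Y)$. By \eqref{base-change},
this is dual to
\[
\coker\bigl(Z(R)\to Z(\m)\bigr)=\coker\bigl(H^1(C(R))\to H^1(C(\m))\bigr);
\]
the two cokernels agree because $C^0(R)\to C^0(\m)$ is onto. The exact sequence
$0\to C(\F)\to C(R)\to C(\m)\to0$ embeds the second cokernel in $H^2(C(\F))$. So
$N$ can be generated by $n$ elements.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{formulas}]
(a) Let $K$ be the fraction field of $R_j$. Since $X_j$ and $E_j$ are torsion,
\eqref{four-term} embeds $Y\otimes_RK$ in $K^4$. The presentation of $Y$ shows
that $Y\otimes_RK$ has dimension at least four, so this embedding is bijective.
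Among the $n+4$ generators of $Y$, choose four that give a basis of
$Y\otimes_RK$, and let $\iota:R^4\to Y$ be the map they define.

The cokernel of $\iota$ is presented by the $n\times n$ matrix $A'$ obtained from
$A$ by deleting the four corresponding rows. Let $B$ be the $4\times4$ matrix of
$\varphi\iota$ followed by the projection to $R^4$. Put
\[
\alpha=\det A',\qquad\beta=\det B,
\]
with $\alpha=1$ if $n=0$. Both matrices are invertible over $K$, so
$\alpha_i\beta_i\neq0$ for all $i\geq j$. For such $i$ the matrix $B_i$ is
injective. Thus $\varphi_i\iota_i$ is injective and its image meets $E_i$
trivially, and \eqref{four-term} gives exact sequences
\begin{gather*}
0\to X_i\to\coker A'_i\to\coker(\varphi_i\iota_i)\to\cH_i\to0,\\
0\to E_i\to\coker(\varphi_i\iota_i)\to\coker B_i\to0 .
\end{gather*}
The cokernel of a square matrix with non-zero determinant is torsion. Its divisor
is that of the determinant, by the theory of elementary divisors at each height
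one prime. Part (a) follows from the additivity of $\Div$.

(b) Tensor products are now over $R_{j+1}$. Since $\alpha_j\neq0$, the matrices
$A_{j+1}$ and $A_j$ are injective, so $T_1(Y_{j+1})=\ker A_j=0$. Let $I$ be the
image of $\varphi_{j+1}$, and put
\[
J=\ker\bigl(I\otimes R_j\to R_j^4\oplus E_j\bigr).
\]
The map $\varphi_j$ factors through the surjection $Y_j\to I\otimes R_j$, so its
kernel $X_j$ is the inverse image of $J$. The Tor sequences of
\[
0\to X_{j+1}\to Y_{j+1}\to I\to0\qquad\text{and}\qquad
0\to I\to R_{j+1}^4\oplus E_{j+1}\to\cH_{j+1}\to0
\]
therefore give exact sequences
\begin{gather*}
0\to T_1(I)\to X_{j+1}\otimes R_j\to X_j\to J\to0,\\
T_2(\cH_{j+1})\to T_1(I)\to T_1(E_{j+1})\to T_1(\cH_{j+1})\to J\to0 .
\end{gather*}
The modules $X_j$ and $T_2(\cH_{j+1})$ are torsion by hypothesis, and
$T_1(E_{j+1})$ is killed by $e_j$. Hence every term is torsion. As
$\Div T_2(\cH_{j+1})=0$, the two sequences show that
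\[
\Div(X_{j+1}\otimes R_j)-\Div X_j=\Div T_1(I)-\Div J
=\Div T_1(E_{j+1})-\Div T_1(\cH_{j+1}).\qedhere
\]
\end{proof}

It remains to prove the three lemmas quoted above.

\subsection*{Global cohomology calculations}

We need three classical theorems on finite Galois modules. In them $V$ is a
continuous finite-dimensional representation over $\F$, we write
$V'=\Hom(V,\mu_p)$, and $\chi=\dim H^0-\dim H^1+\dim H^2$.
\begin{enumerate}
\item[(T1)] \emph{Euler characteristics} \cite[I.5.1 and I.2.8]{Mil}. For
$G_\Sigma$ and $G_p$ the groups $H^0,H^1,H^2$ are finite. One has
$\chi(G_\Sigma,V)=\dim V^+-\dim V$, where $V^+$ is the subspace fixed by complex
conjugation, and $\chi(G_p,V)=-\dim V$.
\item[(T2)] \emph{Local duality} \cite[I.2.3]{Mil}. For a finite prime $\ell$
there is a natural isomorphism $H^2(G_\ell,V)\cong H^0(G_\ell,V')^\vee$.
\item[(T3)] \emph{Poitou--Tate} \cite[I.4.10]{Mil}. The sequence
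\[
H^2(G_\Sigma,V)\longrightarrow
\bigoplus_{\ell\in\Sigma\setminus\{\infty\}}H^2(G_\ell,V)
\longrightarrow H^0(G_\Sigma,V')^\vee
\]
is exact. On the summand at $\ell$, the second map is dual to the inclusion
$H^0(G_\Sigma,V')\subset H^0(G_\ell,V')$. The real place is absent because $p$ is
odd.
\end{enumerate}

\begin{lemma}\label{euler}
The numbers $h^m=\dim_\F H^m(C(\F))$, for $m=0,1,2$, are finite and satisfy
$h^0-h^1+h^2=0$.
\end{lemma}

\begin{proof}
Take $V=D_\F$ in (T3). The summand at $\ell_0$ already maps onto
$H^0(G_\Sigma,V')^\vee$. So any class at $p$, together with a suitable class at
$\ell_0$, comes from a global class. Thus $H^2(G_\Sigma,D_\F)\to H^2(G_p,D_\F)$
is onto. By (T2), so is $H^2(G_p,D_\F)\to H^2(G_p,D_\F^-)$. The long exact
sequence of the cone $C(\F)$ can therefore be cut off after nine terms:
\begin{multline*}
0\to H^0(C(\F))\to H^0(G_\Sigma,D_\F)\to H^0(G_p,D_\F^-)\to H^1(C(\F))\to\cdots\\
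\cdots\to H^2(C(\F))\to H^2(G_\Sigma,D_\F)\to H^2(G_p,D_\F^-)\to0 .
\end{multline*}
Hence $h^0-h^1+h^2=\chi(G_\Sigma,D_\F)-\chi(G_p,D_\F^-)$. By (F1), complex
conjugation has eigenvalues $1,1,-1,-1$ on $D_\F$. Also $\dim D_\F^-=2$. By (T1),
both Euler characteristics equal $-2$.
\end{proof}

\begin{lemma}\label{global-inv}
If $\q$ is a height one prime of $R_1$ containing $p$, then the localization of
$\cH_2$ at $\pi_{2,1}^{-1}(\q)$ is zero.
\end{lemma}

\begin{proof}
Let $K$ be the fraction field of $R_1/\q$. The module $\cH_2$ is the module of
$G_\Sigma$-coinvariants of $\Hom_{R_2}(L_2,R_2)$, so
\[
\Hom_{R_2}(\cH_2,K)=\Hom_{K[G_\Sigma]}(L_F\otimes_{R_F}K,\ L_G\otimes_{R_G}K).
\]
By Nakayama's lemma it is enough to show that this space is zero. Since $K$ has
characteristic $p$, the map $R_F\to O_f\to K$ factors through the residue field
of $R_F$. Thus $L_F\otimes K$ has finite image, and it is irreducible by IRR. A
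non-zero equivariant map would be an isomorphism, and then $L_G\otimes K$ would
have finite image too. But $R_1$ is finite over $O[[x_G]]$ and $\q$ is not
maximal, so $\q\cap O[[x_G]]$ is generated by a uniformizer of $O$. The image of
$x_G$ in $K$ is therefore transcendental over $\F_p$. By (F3), the determinant of
$L_G\otimes K$ has infinite image, a contradiction.
\end{proof}

\subsection*{Local cohomology calculations}

\begin{lemma}\label{local-inv}
For $i=1,2,3$ we have $H^0(G_p,D_i^-)^\vee\cong E_i$, and the restriction map
$H^1(G_p,D_i^-)\to H^1(I_p,D_i^-)$ is injective.
\end{lemma}

\begin{proof}
Let $\delta_F$ be the character of $G_p$ on $\Fil^+L_F$. By (F2) there is an
exact sequence
\[
0\to R_i^\vee(\epsilon_G\epsilon_F^{-1}\kappa^{-1})\to D_i^-\to
R_i^\vee(\epsilon_G\delta_F^{-1}\kappa^{-1})\to0 .
\]
By $p$-DIS-IN, some $g\in I_p$ has $\delta_F(g)\not\equiv1\pmod{\m}$. Since
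$\epsilon_G(g)=1$ and $\kappa\equiv1\pmod{\m}$, the element $g-1$ acts on the
last term by a unit. So all $I_p$-invariants of $D_i^-$ lie in the first term. As
$I_p$ maps onto $\Gamma$, we obtain
\[
H^0(I_p,D_i^-)=(R_i/t_iR_i)^\vee .
\]
On this module $\Frob_p-1$ acts by $b_p/a_p-1$, which is a unit multiple of $e$.
Its kernel is therefore $E_i^\vee$, and this is the first claim. The ring
$R_i/t_iR_i$ is $R_2$ or $R_1$, so multiplication by $e$ is injective on it by
\eqref{e-nonzero}, and hence surjective on its dual. It follows that
\[
H^1\bigl(G_p/I_p,\ H^0(I_p,D_i^-)\bigr)=\coker(\Frob_p-1)=0 .
\]
The inflation--restriction sequence gives the second claim.
\end{proof}

\end{document}
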